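\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\CK{\mathcal{K}}
\def\CL{\mathcal{L}}
\def\Fq{\mathbb{F}_q}
\def\bF{\overline{\mathbb{F}}_q}
\def\Z{\mathbb{Z}}
\def\s{\sigma}
\def\e{\epsilon}
\def\ga{\mathfrak{a}}
\def\gb{\mathfrak{b}}
\def\gm{\mathfrak{m}}
\def\gp{\mathfrak{p}}
\def\gw{\mathfrak{w}}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Carlitz Algebras in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
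\maketitle

\begin{abstract}
Bavula's structure theory of the Carlitz algebra is extended to any number of variables and to any infinite perfect field $\CK\supseteq\Fq$. More generally, we study a Carlitz algebra $C(A,J)$ attached to a finitely generated commutative $\Fq$-algebra $A$ and an ideal $J$ of $\CK\otimes A$. With {\em no hypothesis} on $A$ or $J$, every simple module is a weight module with finite dimensional weight spaces. When $J$ has no zeros over $\bF$, we classify the simple modules and give necessary and sufficient conditions for the algebra to be Noetherian and to have finite global dimension. We also determine exactly when all ideals are generated by central elements. For the algebra of $n$ partial Carlitz derivatives, ideals commute and the global dimension is $n+1$. This algebra is Noetherian iff its $n$ parameters are algebraically independent, and then its Krull dimension is $n+1$.
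\end{abstract}

\section{Introduction}

Throughout, modules are {\em left} modules, a Noetherian ring is Noetherian on both sides, $\CK$ is an infinite perfect field containing $\Fq$, and $\otimes=\otimes_{\Fq}$. The $n$th Weyl algebra has Krull and global dimension $n$ in characteristic zero and $2n$ in characteristic $p$. In analysis over function fields, the place of the first Weyl algebra is taken by the {\em Carlitz algebra}, generated by $\CK$, the Frobenius map $X$ and the Carlitz derivative $Y$. For an algebraically closed field $\CK\supseteq\Fq((x))$, Bavula \cite{Bav} proved that its simple modules are weight modules, that its nonzero ideals commute and factor uniquely into maximal ones, and that its Krull and global dimensions are $2$. He also found its automorphisms. His proofs rely on the theory of generalized Weyl algebras over a Dedekind domain.

We extend these results to arbitrary dimension. Let $A$ be an {\em affine algebra}, that is, a nonzero finitely generated commutative $\Fq$-algebra. Put
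$$D=A_\CK:=\CK\otimes A,\qquad \s(\lambda\otimes a)=\lambda^q\otimes a,\qquad B=D[X,X^{-1};\s].$$
For an ideal $J$ of $D$, let $C=C(A,J)$ be the subring of $B$ generated by $D$, $X$ and $X^{-1}J$. We call $J$ {\em aperiodic} if it lies in no prime ideal with a finite $\s$-orbit. Following \cite{BR}, we call $J$ {\em lonely} if $J+\s^i(J)=D$ for all $i\neq0$. Lonely ideals are aperiodic. Bavula's algebra is $C(\Fq[T],(T-x))$. It, Kochubei's rings in several variables \cite{Koch}, and the algebras of partial Carlitz derivatives all come from lonely ideals (Section \ref{sdef}).

In Section \ref{ssimple}, we prove that every simple module is a weight module, for {\em every} ring between $D$ and $B$ that is finitely generated over $D$ (Theorem \ref{weight}). These rings need not be Noetherian, and the statement is false without finite generation. For aperiodic $J$, the simple $C$-modules are listed in Theorem \ref{class}.

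In Section \ref{sideal}, all ideals of $C$ are found for lonely $J$, and they commute (Theorem \ref{ideals}). For arbitrary $J$, all ideals are generated by central elements iff $J$ is lonely and $D/J$ is flat over $A$ (Theorem \ref{central}).

In Section \ref{siso}, all isomorphisms between the rings $C(A,J)$ with $A$ geometrically integral are described (Theorem \ref{iso}).

In Section \ref{sdim}, for aperiodic $J$, we determine when $C$ is Noetherian and show that then $\Kdim C=\dim A+1$ (Theorem \ref{krull}). The global dimension is finite iff $A$ and $D/J$ are regular. In that case it equals $\dim A+1$ if $J$ is lonely, whether or not $C$ is Noetherian (Theorem \ref{global}). An example shows that it can be larger if $J$ is not lonely.

The rings $C(A,J)$ are instances of a construction of Bell and Rogalski \cite{BR}, who proved a sufficient condition for the Noetherian property. Gaddis, Rosso and Won \cite{GRW} classified the simple {\em weight} modules on infinite orbits for such rings over a commutative domain, and asked for a Noetherian criterion \cite[Question 2.4]{GRW}. The absence of a criterion for the global dimension is noted in \cite{Gad}. Our results supply both criteria for aperiodic $J$. For principal $J$, dimension formulas were already available \cite{BavGl,BVO}. When $J$ is not aperiodic, we obtain neither criterion, and we do not list the finite dimensional simple modules.

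\section{The Carlitz algebras in several variables are Bell--Rogalski algebras}\label{sdef}

{\bf The grading}. Put $J_{a,b}=\prod_{a\leq i<b}\s^i(J)$, an empty product being $D$, and $J_n=J_{0,n}$. Since $Xf=\s(f)X$ for $f\in D$,
$$C=\bigoplus_{n\in\Z}C_n,\qquad C_{-n}=X^{-n}J_n,\qquad XC_{-1}=J,\qquad C_{-1}X=\s^{-1}(J).$$
The ring $B$ is the Ore localization of $C$ at the powers of $X$. The opposite ring of $C$ has the same form as $C$, with $\s^{-1}$ and $\s^{-1}(J)$ in place of $\s$ and $J$.

As $\s$ has infinite order on $\CK$, the spaces $DX^n$ are the isotypic components of the semisimple $\CK$-bimodule $B$. So {\em every $\CK$-subbimodule of $B$ is graded}. This applies to ideals of $C$ and to rings between $D$ and $B$. The centre of $C$ is $D^\s=A$.

{\bf Partial Carlitz derivatives}. Fix $x_1,\ldots,x_n\in\CK$, each transcendental over $\Fq$. On the space of all maps $u:\CK^n\to\CK$ consider the operators
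$$Xu=u^q,\qquad T_iu(t)=u(t_1,\ldots,x_it_i,\ldots,t_n),\qquad \Delta_i=T_i-x_i,\qquad Y_i=X^{-1}\Delta_i.$$
For $1\leq m\leq n$, let $C_{n,m}$ be the ring generated by $\CK$, $X$, $\Delta_1,\ldots,\Delta_n$ and $Y_1,\ldots,Y_m$. The $T_i$ commute with each other, with $X$ and with $\CK$, so we have an action of $B$ for $A=\Fq[T_1,\ldots,T_n]$. The ring $D$ acts faithfully, as one sees on the characteristic function of $(1,\ldots,1)$. So does $B$, since its ideals are graded. Therefore
$$C_{n,m}=C\big(\Fq[T_1,\ldots,T_n],\,(T_1-x_1,\ldots,T_m-x_m)\big).$$
Here $J$ is lonely, because $x_1^{q^i}-x_1\in J+\s^i(J)$. The ring $C_{1,1}$ is the algebra of \cite{Bav}, where $H=YX=T_1-x_1^{1/q}$. When all $x_i$ are equal, $C_{n,1}$ has the relations and the basis of Kochubei's ring $\mathfrak{A}_n$ \cite[Section 2.1]{Koch}.

{\bf Orbits}. A prime of $D$ is {\em periodic} if its $\s$-orbit is finite.

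\begin{lemma}\label{orbits}
\begin{enumerate}
\item If $U$ is an $\Fq$-space and $N\subseteq\CK\otimes U$ is a $\CK$-subspace with $\s(N)\subseteq N$, then $N=\CK\otimes(N\cap U)$.
\item For $\gp\in\Spec A$, the primes minimal over $\gp D$ form one finite orbit, and their intersection is $\gp D$. Every periodic prime $P$ arises in this way from $\gp=P\cap A$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. We may assume that $\dim U<\infty$. Then $\s(N)=N$, and the reduced echelon basis of $N$ with respect to a basis of $U$ is fixed by $\s$.

2. By statement 1, the intersection of the orbit of a periodic prime $P$ is $(P\cap A)D$. The members of the orbit are incomparable, so they are the minimal primes of this ideal. Conversely, $\s$ permutes the finitely many primes minimal over $\gp D$. They contract to $\gp$ because $D/\gp D$ is free over $A/\gp$. $\Box$

By Chevalley's extension theorem, the algebraic closure $\overline{\CK}$ has a valuation $v$ with residue field $\bF$. Every finite dimensional $\bF$-subspace of $\overline{\CK}$ then has a basis with pairwise distinct values. Hence finitely many elements $f_j\in D$ can be written, for some $r$ and $s$, as
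\begin{equation}\label{expand}
f_j=\sum_{b=1}^s e_bf_{jb},\qquad e_b\in\overline{\CK}^{\,*},\quad v(e_1)<\cdots<v(e_s),\quad f_{jb}\in\mathbb{F}_{q^r}\otimes A.
\end{equation}

\begin{lemma}\label{moore}
\begin{enumerate}
\item If $A$ is a domain and $f\in D$ is a regular element (a non-zero-divisor), then $f$ is invertible modulo $\gm D$ for some maximal ideal $\gm$ of $A$.
\item If $J$ is aperiodic, there is a number $\beta$ such that no prime of $D$ contains $\s^i(J)$ for more than $\beta$ integers $i$.
\end{enumerate}
\end{lemma}

{\it Proof}. By faithful flatness we may assume that $\CK=\overline{\CK}$.

1. Write $f=\sum e_bf_b$ as in (\ref{expand}). The $f_b$ generate an ideal of $\mathbb{F}_{q^r}\otimes A$ with zero annihilator, so this ideal contains some $0\neq a\in A$. Take $\gm$ with $a\notin\gm$. At a maximal ideal of $D$ over $\gm$, the values of the $f_b$ lie in $\bF$ and are not all zero. So the value of $f$ is nonzero.

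2. Expand generators $f_j$ of $J$ as in (\ref{expand}). The $f_{jb}$ generate a $\s^r$-stable ideal containing $J$. Its minimal primes would be periodic, so it is $D$. For integers $i_1<\cdots<i_s$, the determinant $\det(e_b^{q^{i_l}})$ is nonzero: by the rearrangement inequality, exactly one term of its expansion has least value. If the $i_l$ are congruent modulo $r$, it follows that $\sum_l\s^{i_l}(J)$ contains all $\s^{i_1}(f_{jb})$ and so equals $D$. Take $\beta=r(s-1)$. $\Box$

\section{A classification of simple modules}\label{ssimple}

A module over a ring containing $D$ is a {\em weight module} if it is semisimple over $D$. Its isotypic components are its {\em weight spaces}, and the corresponding maximal ideals of $D$ form its {\em support}.

\begin{theorem}\label{weight}
Let $A$ be any affine algebra, and let $R$ be a subring of $B$ generated by $D$ and finitely many further elements. Then every simple $R$-module is a weight module whose weight spaces are finite dimensional over $\CK$. In particular, this holds for $R=C(A,J)$ with $J$ arbitrary.
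\end{theorem}

Two lemmas precede the proof. Recall that $R$ is graded and $R_0=D$.

\begin{lemma}\label{graded}
If a simple $R$-module $M$ admits a $\Z$-grading, then its nonzero components are pairwise non-isomorphic simple $D$-modules.
\end{lemma}

{\it Proof}. For $0\neq m\in M_i$ we have $M_i=R_0m$, so $M_i$ is simple. Every proper graded submodule of $R\otimes_DM_i$ vanishes in degree $i$, so $M$ is its unique graded-simple factor module. If $M_i\simeq M_j$ with $i\neq j$, then $M$ therefore has an automorphism $\theta$ of nonzero degree. The endomorphism $1-\theta$ is nonzero, and its image contains no nonzero homogeneous element. This contradicts Schur's lemma. $\Box$

The next lemma is a form of the known Capelli criterion for linear dependence over the extended centroid, see \cite[Section 2.3]{BMM}. Put
$$c_n(a_1,\ldots,a_n;r_1,\ldots,r_{n-1})=\sum_{\pi\in S_n}{\rm sgn}(\pi)\,a_{\pi(1)}r_1a_{\pi(2)}\cdots r_{n-1}a_{\pi(n)}.$$

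\begin{lemma}\label{capelli}
Let $M$ be a simple $R$-module, $F$ the centre of $\End_R(M)$, and $a_1,\ldots,a_n\in R$. If $c_n(a_1,\ldots,a_n;r_1,\ldots,r_{n-1})M=0$ for all $r_i\in R$, then the $a_i$ are linearly dependent over $F$ as operators on $M$.
\end{lemma}

{\it Proof}. Suppose they are independent over $F$. Then they are independent over the division ring $\End_R(M)$: a shortest relation with one coefficient equal to $1$ has central coefficients, as one sees by taking commutators. Suppose that $\sum a_irb_iM=0$ for all $r\in R$. Given $m,m'\in M$ and an $\End_R(M)$-linear form $\xi$ on $M$, the density theorem provides $r$ with $rb_im=\xi(b_im)m'$ for all $i$. Hence $\sum\xi(b_im)a_i=0$, and so $b_iM=0$. Applying this to the expansion of $c_n$ by its first factor, we find that $c_{n-1}(a_2,\ldots,a_n;\ldots)$ kills $M$. By induction $a_nM=0$, a contradiction. $\Box$

{\bf Proof of Theorem \ref{weight}}. Let $M$ be a simple $R$-module. The $D$-socle of $M$ is an $R$-submodule. So, by Lemma \ref{graded}, the theorem holds for $M$ if $M$ is finite dimensional over $\CK$ or admits a grading.

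Choose finitely many homogeneous generators $y_a$ of $R$ over $D$. Their coefficients lie in the perfect closure $\CL\subseteq\CK$ of a finitely generated extension of $\Fq$. The field $k=\CL\cap\bF$ is finite, say $k=\mathbb{F}_{q^r}$. Replace $A$ and $R$ by $A\otimes k$ and $R\otimes k$, and $M$ by a simple submodule of $M\otimes k$. The new module is a finite sum of copies of the old one, so it suffices to prove the theorem for it. Now $D$ contains $k\otimes k$. Let $\e_j$ $(j\in\Z/r\Z)$ be the primitive idempotents of $k\otimes k$, numbered so that $\s(\e_j)=\e_{j+1}$.

Let $F$ be the centre of $\End_R(M)$. The ring $E=\CK\otimes F$ acts on $M$, and $R_n$ acts $\s^n$-semilinearly over $E$. Below, $A'$ denotes an affine subalgebra of $F$ containing the image of $A$, and $D'=A'_\CK$. The ring $D'$ is reduced by Lemma \ref{orbits}, and $E$ is flat over it.

{\em Step 1: the torsion case}. Suppose that a regular element $f\in E$ kills a nonzero element of $M$. Choose $A'$ with $f\in D'$. Then the $D'$-module $M$ has an associated prime that is not a minimal prime of $D'$. Choose such a prime $P$ with $\dim D'/P$ least. Since $P\cap A'=0$, it is not periodic, so the primes $\s^i(P)$ are pairwise incomparable. By the choice of $P$, every nonzero element of $M_i=\{m\mid\s^i(P)m=0\}$ has annihilator exactly $\s^i(P)$. Hence $\sum M_i$ is direct. It is a nonzero submodule, so $M$ is graded and we are done.

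From now on, $M$ embeds in $V=Q\otimes_EM$, where $Q$ is the total ring of fractions of $E$. The module $V$ is simple under the joint action of $Q$ and $R$. As $\CL/k$ is a regular extension, $\e_j(\CL\otimes F)\simeq\CL\otimes_kF$ is a domain. The ring $\e_jE$ is free over it, so its field of fractions $Q_j$ lies in $\e_jQ$.

A {\em path} from $i$ to $j$ is a product $w=y_{a_1}\cdots y_{a_l}\e_i$ $(l\geq0)$ with $i+\deg w=j$ in $\Z/r\Z$. It maps $\e_iV$ to $\e_jV$, and it is a {\em loop} if $i=j$. We compare paths as operators on $V$. Since $V$ is simple,
\begin{equation}\label{prime}
\text{for any nonzero paths $w,w'$ there is a path $z$ with $w'zw\neq0$.}
\end{equation}

{\em Step 2: nonzero paths $w,w'$ with the same degree $n$ and the same target $j$ are proportional over $Q_j$}. Since $\e_j(k\otimes A)=\e_jA$, we can write in $B$
$$w=\e_j\sum_{b=1}^se_bf_bX^n,\qquad w'=\e_j\sum_{b=1}^se_bg_bX^n,$$
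where $f_b,g_b\in A$ and $e_1,\ldots,e_s\in\CL$ are linearly independent over $k$. Then $\sum g_be_bw=\sum f_be_bw'$. Replace the $f_b$ and $g_b$ by central indeterminates for a moment. This relation shows that the regular element $g_1$ annihilates
$$c_{2s}(e_1w,\ldots,e_sw,e_1w',\ldots,e_sw';r_1,\ldots,r_{2s-1})\qquad(r_i\in B).$$
So this expression is zero, and it remains zero after specializing the indeterminates. By Lemma \ref{capelli}, $(\sum e_b\alpha_b)w=(\sum e_b\alpha'_b)w'$ for some $\alpha_b,\alpha'_b\in F$, not all zero. At least one of the two coefficients is nonzero in $\CL\otimes_kF\subseteq Q_j$. Both are, because $w,w'\neq0$.

{\em Step 3: nonzero paths are bijections}. Let $u$ be a nonzero loop at $j$, and choose a loop $z$ with $uzu\neq0$. By Step 2, $uz=\gamma zu$ with $\gamma\in Q_j^*$, so $u^2\neq0$. If $u'$ is another nonzero loop at $j$ and $uu'=0$, then every loop $u'zu$ has square zero and so vanishes, contrary to (\ref{prime}). Thus $uu'$ and $u'u$ are nonzero, and hence proportional. It follows that the kernel and the image of $u$ in $\e_jV$ are stable under $Q$ and all loops. As $\e_jV$ is simple under these operators, $u$ is bijective. For any nonzero path $w$, choose $z$ with $wzw\neq0$. The loops $wz$ and $zw$ are bijective, hence so is $w$.

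{\em Step 4: finite rank}. For $\e_jV\neq0$, let $G_j$ be the group generated by the nonzero loops at $j$. Choose nonzero paths $p_i$ from $j$ to each $i$ with $\e_iV\neq0$, taking $p_j=\e_j$. Every nonzero loop is a product of the finitely many nonzero maps $p_{i'}^{-1}y_ap_i$, where $i'=i+\deg y_a$. Each of these has the form $(zp_{i'})^{-1}(zy_ap_i)$ and lies in $G_j$. So $G_j$ is finitely generated.

Semilinearity over $\CK$ defines a degree homomorphism $G_j\to\Z$. By Steps 2 and 3, its kernel consists of scalars from $Q_j^*$. This kernel is the normal closure of a finite set, and conjugation acts on it by powers of $\s$. We can therefore choose $A'$ so that, for all $j$, the kernel lies in the total ring of fractions $Q'\subseteq Q$ of $D'$. The proportionality factors in Step 2 then lie in $Q'$.

The ring $Q'$ is a finite product of fields, and $V'=Q'M$ is simple under $Q'$ and $R$. Let $e\in\e_jQ'$ be a primitive idempotent with $eV'\neq0$. Let $\Gamma$ be the monoid of those degrees $n$ of nonzero loops at $j$ for which $\s^n(e)=e$, and choose one loop $u_n$ of each such degree. Then $eV'$ is a simple module over the graded domain $\Lambda=\bigoplus_{n\in\Gamma}eQ'u_n$. A submonoid of $\Z$ is either a subgroup or a cofinite subset of $h\mathbb{N}$ for some $h\in\Z$. So, by division with remainder, every nonzero left ideal of $\Lambda$ has finite codimension over the field $eQ'$. Since $\Lambda$ is not a division ring unless $\Gamma=0$, the space $eV'$ is finite dimensional over $eQ'$. Thus $V'$ is finitely generated over $Q'$.

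{\em Step 5: $A'$ is a finite field}. Choose a finitely generated $D'$-submodule $N\subseteq M$ with $Q'N=V'$, and a regular element $f\in D'$ with $fy_aN\subseteq N$ for all $a$. Let $S$ be the multiplicative set generated by all $\s^i(f)$. Then $S^{-1}N$ is an $R$-submodule of $V'$, so it contains $M$. By Lemma \ref{moore}.(1), there is a maximal ideal $\gm$ of $A'$ such that all elements of $S$ are invertible modulo $\gm D'$.

Suppose that $0\neq a\in\gm$. As $a\in F^*$, we have $N\subseteq M=aM\subseteq aS^{-1}N$. By the determinant trick, $N$ is killed by an element $s-ac$ with $s\in S$ and $c\in D'$. This element is invertible modulo $\gm D'$. The minimal primes of $D'$ form one orbit, so each of them lies in a maximal ideal over $\gm$. Hence $s-ac$ is regular, a contradiction. So $\gm=0$, and $A'$ is a finite field. Then $Q'=D'$, and $M=V'$ is finite dimensional over $\CK$. $\Box$

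{\bf Finite generation is necessary}. Let $r_1,r_2,\ldots$ be a list of the nonzero elements of $\Fq(z)$. Define $c_i=r_i/b_i$ inductively, where $0\neq b_i\in\Fq[z]$ is a common denominator of $c_1,\ldots,c_{i-1}$. Map $A=\Fq[z,u,w]$ to $\Fq(z)[[u]]$ by $w\mapsto\sum c_iu^i$. Let $\ga_i$ be the preimage of $(u^i)$, and let $\ell_i(a)$ be the coefficient of $u^i$ in the image of $a\in\ga_i$. The ring $R=\bigoplus_{i\geq0}\ga_iDX^i$ acts on $M=\CK\otimes\Fq(z)$, with $aX^i$ acting as $\ell_i(a)\s^i$. The element $uX$ acts as $\s$, so by Lemma \ref{orbits}.(1) every submodule is $\CK\otimes N$ for some $N\subseteq\Fq(z)$. Since $\ell_i\big(b_i(w-\sum_{j<i}c_ju^j)\big)=r_i$, the space $N$ is stable under all $r_i$. So $M$ is simple. It is torsionfree over $\CK[z]$, and hence is not a weight module.

{\bf The list of simple modules}. Let $J$ be aperiodic. Cut each infinite orbit of maximal ideals of $D$ between $\s^{-1}(P)$ and $P$ whenever $J\subseteq P$. We call the pieces {\em segments}. Each orbit has at most $\beta+1$ of them.

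\begin{theorem}\label{class}
If $J$ is aperiodic, the following is a complete list of pairwise non-isomorphic simple $C$-modules.
\begin{enumerate}
\item For each segment $\Gamma$, the unique simple factor module of $C/CP$, where $P\in\Gamma$. As a $D$-module it is $\bigoplus_{P'\in\Gamma}D/P'$.
\item For each maximal ideal $\gm$ of $A$ and each isoclass $W$ of irreducible continuous finite dimensional representations of $G=\Gal(\overline{\CK}/\CK)$ over $A/\gm$, the module $(\overline{\CK}\otimes W)^G$, on which $X$ acts as $\s$.
\end{enumerate}
For algebraically closed $\CK$, the second family consists of the modules $D/\gm D$.
\end{theorem}

{\it Proof}. By Theorem \ref{weight}, a simple module $M$ is a weight module, and its support lies in one orbit. For an infinite orbit we argue as in \cite{GRW}. All submodules of $C/CP$ are then graded, so it has a unique simple factor module. This factor module is nonzero in degree $n$ iff $C_{-n}C_n\not\subseteq P$. For $n>0$ we have $C_{-n}C_n=J_{-n,0}$ and $C_nC_{-n}=J_{0,n}$, so its support is the segment of $P$.

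If the orbit is finite, it lies over a maximal ideal $\gm$ of $A$. Then $\gm M=0$ and $\dim_\CK M<\infty$. Since $J_n+\gm D=D$ for all $n$, we have $C/\gm C=B/\gm B$. By \cite[Proposition 4.1.1]{Katz}, $W\mapsto(\overline{\CK}\otimes W)^G$ is an $\Fq$-linear equivalence from continuous finite dimensional $\Fq$-representations of $G$ to finite dimensional $\CK[X,X^{-1};\s]$-modules. Apply it to objects with an action of $A/\gm$. $\Box$

In particular, each finite orbit in \cite[Theorem 3.5]{Bav} carries exactly one simple module.

\section{The prime spectrum and the ideals}\label{sideal}

Let $\ga$ be an ideal of $A$ and $N$ an ideal of $D$. We call the pair $(\ga,N)$ {\em admissible} if $\ga J\subseteq N\subseteq\ga D\cap J$, and we then put
$$I(\ga,N)=\bigoplus_{n\geq0}\ga DX^n\ \oplus\ \bigoplus_{n\geq1}X^{-n}\big(N\cap\s(N)\cap\cdots\cap\s^{n-1}(N)\big).$$

\begin{theorem}\label{ideals}
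Let $J$ be lonely.
\begin{enumerate}
\item The map $(\ga,N)\mapsto I(\ga,N)$ is a bijection from admissible pairs to ideals of $C$.
\item $I(\ga,N)I(\gb,N')=I(\ga\gb,\,\ga N'+\gb N)$. Hence all ideals of $C$ commute.
\item The map $\gp\mapsto C\cap\gp B$ is an isomorphism of ordered sets $\Spec A\to\Spec C$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. Ideals are graded. Let $I_n\subseteq J_n$ be ideals of $D$. Multiplying by $X$ and $X^{-1}J$ on both sides, we see that $\bigoplus X^{-n}I_n$ is an ideal iff
\begin{equation}\label{idcond}
\s^n(J)I_n+J\s(I_n)\subseteq I_{n+1}\subseteq I_n\cap\s(I_n)\qquad(n\in\Z).
\end{equation}
For $n\neq0$ we have $\s^n(J)+J=D$, so (\ref{idcond}) forces $I_{n+1}=I_n\cap\s(I_n)$. The chain $I_0\subseteq I_{-1}\subseteq\cdots$ stabilizes at an ideal $I'$ with $I'\subseteq\s(I')$. As $D$ is Noetherian, $I'=\s(I')$, and so $I'=\ga D$ by Lemma \ref{orbits}.(1). Thus $I_n=\ga D$ for all $n\leq0$. For $n=0$, condition (\ref{idcond}) says that $(\ga,I_1)$ is admissible, and the ideal is $I(\ga,I_1)$. Conversely, $I(\ga,N)$ lies in $C$ because $J_n=\bigcap_{0\leq i<n}\s^i(J)$ for $n\geq1$. It satisfies (\ref{idcond}) because $\ga\s^i(J)\subseteq\s^i(N)\subseteq\ga D$.

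2. The product has component $\ga\gb D$ in degree $0$ and $X^{-1}\sum_n\s^{1-n}(I_n)I'_{1-n}$ in degree $-1$, where $I_n$ and $I'_n$ describe the two factors. The terms with $n\geq1$ lie in $\gb N$, with equality for $n=1$. The terms with $n\leq0$ lie in $\ga N'$, with equality for $n=0$.

3. We have $C\cap\ga B=I(\ga,\ga D\cap J)$, and by statement 2 its square lies in every $I(\ga,N)$. So every prime ideal has the form $C\cap\ga B$. Since $I(\gb,N)\subseteq C\cap\ga B$ iff $\gb\subseteq\ga$, this ideal is prime iff $\ga$ is. $\Box$

\begin{theorem}\label{central}
Let $J$ be arbitrary. The map $\ga\mapsto\ga C$ is a bijection from the ideals of the centre $A$ to the ideals of $C$ iff $J$ is lonely and $D/J$ is flat over $A$.
\end{theorem}

{\it Proof}. The map is injective. Suppose that $J+\s^{-n}(J)\neq D$ for some $n\geq1$. The degree zero part of $CX^nC$ is $\sum_{a+b=n}\s^{-a}(J_a)J_b\subseteq J+\s^{-n}(J)$, so this ideal is proper. It is not of the form $\ga C$, because $X^n\in\ga C$ forces $\ga=A$. For lonely $J$, Theorem \ref{ideals} shows that the map is onto iff $(\ga D\cap J)/\ga J=\Tor_1^A(A/\ga,D/J)$ vanishes for all $\ga$. $\Box$

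\begin{corollary}
If $A$ is a Dedekind domain and $J$ is lonely, then every nonzero ideal of $C$ is uniquely a product of maximal ideals.
\end{corollary}

{\it Proof}. For $\ga\neq0$, all primes containing $\ga D$ are periodic. So $\ga D+J=D$ and $\ga D\cap J=\ga J$. By Theorem \ref{central}, $A$ and $C$ have isomorphic ordered semigroups of ideals. $\Box$

\section{The isomorphism problem and the groups of automorphisms}\label{siso}

\begin{theorem}\label{iso}
Let $C=C(A,J)$ and $C'=C(A',J')$ be constructed from $(q,\CK)$ and $(q',\CK')$, with $A$ and $A'$ geometrically integral and $J$, $J'$ arbitrary. If $C\simeq C'$, then $q=q'$. For $q=q'$, the ring isomorphisms $C\to C'$ are exactly the restrictions of the maps $B\to B'$ given by
$$\lambda\otimes a\mapsto\omega(\lambda)\otimes g(a),\qquad X\mapsto uX.$$
Here $u$ is a unit of $D'$, and $\omega:\CK\to\CK'$ and $g:A\to A'$ are ring isomorphisms that agree on $\Fq$ and satisfy $(\omega\otimes g)(J)=J'$.
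\end{theorem}

{\it Proof}. These maps clearly give isomorphisms. For the converse, let $p$ be the characteristic, and suppose that $0\neq c\in C$ is a $p^i$th power in $C$ for every $i$. As $C$ is a graded domain, the highest and lowest degrees of $c$ are divisible by all $p^i$. So $c$ and its roots lie in $D$. Every discrete valuation of the fraction field of $D$ vanishes on $c$, so $c$ is algebraic over $\CK$, and $c\in\CK$ by geometric integrality. This characterizes $\CK$ inside $C$.

An isomorphism $\varphi$ therefore restricts to $\omega:\CK\to\CK'$, and to $g:A\to A'$ on the centres. Since $\CK\cap A=\Fq$, we get $q=q'$. Since $C_n=\{c\mid c\lambda=\lambda^{q^n}c\text{ for all }\lambda\in\CK\}$, the map $\varphi$ is graded. Hence $\varphi(X)$ generates $D'X$ over $D'$, and $\varphi(J)=\varphi(C_1C_{-1})=J'$. Finally, $\varphi$ is determined by its values on $D$ and $X$. $\Box$

For example, $\Aut_\CK(C_{n,1})\simeq\CK^*\times\Aut_{\Fq[T_1]}(\Fq[T_1,\ldots,T_n])$. If the $x_i$ are algebraically independent over $\Fq$, then $\Aut_\CK(C_{n,n})\simeq\CK^*$.

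\section{The Krull and global dimensions}\label{sdim}

Put $d=\dim A$. For a graded $C$-module $M$, write $M^n=M_{-n}$. We let $D$ act on the {\em right} of $M$ by $mf=\s^{-n}(f)m$ for $m\in M^n$. This action commutes with $C$, and on $B$ it is right multiplication. Annihilators, supports and localizations of graded modules refer to this action.

For $f\in J$, both composites of $X:M^{n+1}\to M^n$ and $X^{-1}f:M^n\to M^{n+1}$ are right multiplication by $\s^n(f)$. Call $n$ a {\em break} of a prime $P$ of $D$ if $\s^n(J)\subseteq P$. Then
\begin{equation}\label{break}
X:M^{n+1}_P\to M^n_P\ \text{ is bijective unless $n$ is a break of $P$.}
\end{equation}
The free modules $U_a=CX^{-a}=\bigoplus_nX^{-n}J_{a,n}$ satisfy $U_a\subseteq U_{a+1}\subseteq B$ and $\Hom_{\rm gr}(U_a,M)=M^a$. The arguments below apply also to the opposite ring, so the results hold on both sides.

{\bf The Noetherian property and the Krull dimension}.

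\begin{theorem}\label{krull}
For aperiodic $J$, the following are equivalent.
\begin{enumerate}
\item $C$ is Noetherian.
\item $C$ has left and right Krull dimension.
\item For each ideal $\ga$ of $A$, $\ga D\cap J_n=\ga J_n$ for all large $n$.
\end{enumerate}
If they hold, then $\Kdim C=d+1$. For lonely $J$, they hold iff $D/J$ is flat over $A$.
\end{theorem}

The link between the Noetherian property and transversality of distant translates goes back to Keeler, Rogalski and Stafford \cite{KRS} and, in its homological form, to Sierra \cite{Sie}. We need transversality for products of arbitrarily many translates.

\begin{lemma}\label{trans}
Let $J$ be aperiodic and satisfy condition 3. For each finitely generated $D$-module $N$ there is $g$ such that $\Tor_1^D(N,D/J_{a,b})=0$ whenever $b-a\geq g$ and $[a,b)$ does not meet $[-g,g]$.
\end{lemma}

{\it Proof}. We may assume that $\CK=\overline{\CK}$. Suppose that, for every $k\geq1$, there are an interval $[a_k,b_k)$ of length at least $k$ that misses $[-k,k]$ and a maximal ideal $P_k$ at which $\Tor_1^D(N,D/J_{a_k,b_k})$ is nonzero. Let $i_{k1},\ldots,i_{kt}$ be the breaks of $P_k$ in this interval. The ideal $I_k=\prod_l\s^{i_{kl}}(J)$ agrees with $J_{a_k,b_k}$ locally at $P_k$, and $t\leq\beta$ by Lemma \ref{moore}. Passing to a subsequence, we may assume that $t$ is constant and that each difference $i_{kl}-i_{kl'}$ is constant or tends to $\pm\infty$.

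Let $z$ be the tuple of coefficients of a finite generating set of $J$. Replace these coefficients by independent variables in each of the $t$ factors. This gives a polynomial algebra $S$ over $\Fq$ and an ideal $\mathcal{I}\subseteq S\otimes A$ that specializes to $I_k$ at the point $z_k=(z^{q^{i_{k1}}},\ldots,z^{q^{i_{kt}}})$. Pass to a subsequence whose vanishing ideal $\gw\subseteq S_\CK$ is maximal among those of all subsequences. Then a polynomial outside $\gw$ vanishes at $z_k$ for only finitely many $k$. In particular, $\gw$ is prime.

We claim that $\gw$ is periodic. Write $h\in\gw$ as $\sum e_bh_b$ according to (\ref{expand}). Group the sequences $i_{kl}$ with constant differences into classes, and choose representatives $j_{k1},\ldots,j_{km}$. There is a finite set $\Omega\subseteq\CK^*$ with distinct values such that each $h_b(z_k)$ is an $\bF$-linear combination of the products $\prod_l\omega_l^{q^{j_{kl}}}$, $\omega_l\in\Omega$. The distances between $0,j_{k1},\ldots,j_{km}$ tend to infinity. So, for fixed elements $\gamma_0,\ldots,\gamma_m$ of the value group, not all zero, $\gamma_0+\sum q^{j_{kl}}\gamma_l\neq0$ for large $k$: after applying a suitable $\mathbb{Q}$-linear form, one term dominates. Thus, for large $k$, the elements $e_b\prod_l\omega_l^{q^{j_{kl}}}$ have distinct values and are linearly independent over $\bF$. Now $h(z_k)=0$ forces $h_b(z_k)=0$, so $h_b\in\gw$. Hence $\gw$ is generated by elements of $\bF\otimes S$, which proves the claim.

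By Lemma \ref{orbits}, $\gw$ gives a minimal prime of the reduced ring $S'_\CK$, where $S'=S/(\gw\cap S)$. Put $W=(S'\otimes A)/\mathcal{I}(S'\otimes A)$. For a finitely generated $D$-module $N'$, let $\Theta(N')=\Tor_1^A(N',W)$. It is the first homology of $F_\bullet\otimes_AW$, where $F_\bullet$ is a resolution of $N'$ by finitely generated free $D$-modules. This is a complex of finitely generated $S'_\CK\otimes A$-modules, and its fibre at $z_k$ is $F_\bullet\otimes_DD/I_k$. By generic freeness \cite[Theorem 24.1]{Mat}, its terms and homology in degrees $0$ and $1$ become flat over $S'_\CK$ after inverting one element outside $\gw$. So, for large $k$, the fibre of $\Theta(N')$ at $z_k$ is $\Tor_1^D(N',D/I_k)$.

The locus in $\Spec(S'\otimes A)$ where $W$ is not flat over $A$ is closed \cite[Theorem 24.3]{Mat}. It is therefore the union of the supports of $\Tor_1^A(A/\ga_i,W)$ for finitely many ideals $\ga_i$, one for each of its generic points. Consequently
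$$\Supp\Theta(N)\subseteq\bigcup_i\Supp\Theta(D/\ga_iD).$$
For large $k$, the point $(z_k,P_k)$ belongs to the left side. So $\Tor_1^D(D/\ga_iD,D/J_{a_k,b_k})\neq0$ for some $i$. Applying $\s^{-a_k}$, we contradict condition 3. $\Box$

{\bf Proof of Theorem \ref{krull}}. The implication $(1\Rightarrow2)$ is standard.

$(2\Rightarrow3)$ Let $M=(C\cap\ga B)/\ga C$, so that $M^n\simeq(\ga D\cap J_n)/\ga J_n$. We claim that $M$ has finitely many associated primes. Otherwise infinitely many of them, say $P_1,P_2,\ldots$, have the same dimension $e$. Choose homogeneous $m_i$ with annihilator $P_i$, and factor out the submodule of elements with support of dimension less than $e$. The images of the $Cm_i$ are nonzero and independent, which is impossible in a module with Krull dimension.

By symmetry, $M$ has finitely many associated primes for the left action of $D$. On $M^n$ the two actions differ by $\s^n$. So, if $M^n\neq0$ for infinitely many $n$, then some associated prime of some $M^n$ is periodic. It contains $J_n$, contrary to aperiodicity.

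$(3\Rightarrow1)$ Call a graded module {\em good} if its graded submodules are finitely generated. Let $M$ be a finitely generated graded module. Each $\bigoplus_{n\leq a}M^n$ is finitely generated over the Noetherian ring $D[X;\s]$. Hence a graded submodule or factor module of $M$ is good if it vanishes for all large $n$. This applies to $M/CM^a$ once $M$ is generated by the $M^n$ with $n\leq a$.

Suppose that some such $M$ is not good, and choose one with maximal annihilator $P$. The exact sequences $0\to Mf\to M\to M/Mf\to0$ show that $P$ is prime. Take $g$ from Lemma \ref{trans} for $N=D/P$. For large $a>g$, the module $CM^a$ is not good, and it is a factor module of a finite sum of copies of $U_a/U_aP$. So we may assume that $M=U_a/U_aP$. By the lemma, $M^n=J_{a,n}/PJ_{a,n}$ embeds in $D/P$ for $n\geq a+g$.

Let $M'$ be a graded submodule that is not finitely generated. It contains some $0\neq m\in M^n$ with $n\geq a+g$, and $M^nf\subseteq mD$ for some $f\notin P$. By the maximality of $P$, the module $CM^n/Cm$ is good. So is $M/CM^n$. Hence $M'/Cm$ is finitely generated, a contradiction. Thus $C$ is good. A $\Z$-graded ring whose graded left ideals are finitely generated is left Noetherian \cite{NVO,CQ}.

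{\em The Krull dimension}. Let $M$ be a finitely generated graded module with support of dimension $e$, and let $P$ be the generic point of a component of the support. The $D_P$-modules $M^n_P$ have finite length. By (\ref{break}) and Lemma \ref{moore}, a graded submodule of $M_P$ is determined by its components in a fixed finite set of degrees. So, in a descending chain of graded submodules of $M$, almost all factors are zero or have support of dimension less than $e$. By induction, $M$ has graded Krull dimension at most $e$. The Krull dimension of a Noetherian $\Z$-graded ring exceeds its graded Krull dimension by at most one \cite{NVO,CQ}, so $\Kdim C\leq d+1$.

Let $\gp_0\subset\cdots\subset\gp_d$ be primes of $A$. Each $\gp_{i+1}$ contains an element that is regular in $B/\gp_iB$, so $\Kdim B/\gp_iB>\Kdim B/\gp_{i+1}B$. The ring $B/\gp_dB$ is not Artinian, since $1-X$ is a regular non-unit. Therefore $\Kdim C\geq\Kdim B\geq d+1$.

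Finally, $(\ga D\cap J_n)/\ga J_n=\Tor_1^A(A/\ga,D/J_n)$. For lonely $J$ we have $D/J_n=\bigoplus_{0\leq i<n}D/\s^i(J)$, so condition 3 means that $D/J$ is flat. $\Box$

{\bf The global dimension}. We count the zero ring as regular.

\begin{theorem}\label{global}
\begin{enumerate}
\item For every $J$, $\gldim C\geq d+1$. If $\gldim C<\infty$, then $A$ and $D/J$ are regular.
\item If $J$ is aperiodic and $A$ and $D/J$ are regular, then $\gldim C<\infty$.
\item If $J$ is lonely and $A$ and $D/J$ are regular, then $\gldim C=d+1$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. We have $\gldim C\geq\gldim B\geq\gldim D$ \cite[7.4.3, 7.5.3]{MR}, and $D$ is regular iff $A$ is. Suppose that $A$ is regular, and let $\gm$ be a maximal ideal of height $d$. The module $B/(\gm B+B(1-X))$ has projective dimension $1$ over $B/\gm B$. The ideal $\gm B_\gm$ is generated by a central regular sequence of length $d$. By change of rings \cite[7.3.5]{MR}, this module has projective dimension $d+1$ over the localization $B_\gm$.

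Let $\mathcal{G}$ be the category of graded modules with $M^n=0$ for $n\leq0$. It contains the modules $U_b/U_0$, $b\geq1$. For $M\in\mathcal{G}$ we have $\Hom_{\rm gr}(U_b/U_0,M)=M^b$, and the higher graded Ext groups vanish. So these modules are projective generators of $\mathcal{G}$, and Ext in $\mathcal{G}$ agrees with graded Ext over $C$. If $\gldim C<\infty$, every object of $\mathcal{G}$ therefore has a finite projective resolution in $\mathcal{G}$. The exact functor $M\mapsto M^1$ sends each $U_b/U_0$ to $D/J$, and it sends $(U_1/U_0)\otimes_DN$ to $N$ for every $D/J$-module $N$. So every such $N$ has finite projective dimension, and $D/J$ is regular.

2 and 3. Fix a prime $P$ of $D$, with residue field $\kappa$ and breaks $a_1<\cdots<a_s$. The breaks divide $\Z$ into intervals $\Gamma_0=(-\infty,a_1]$, $\Gamma_1=(a_1,a_2],\ldots,\Gamma_s=(a_s,\infty)$. A {\em $\kappa$-module} will mean a graded $C$-module whose right $D$-action factors through $\kappa$. The $\kappa$-module $L=B\otimes_D\kappa$ has composition factors $L_0,\ldots,L_s$, from the bottom up, where $L_l$ lives on $\Gamma_l$. By (\ref{break}), each $U_a\otimes_D\kappa$ has finite length, and its only simple factor module is the $L_l$ with $a\in\Gamma_l$. So every $\kappa$-module is a transfinite extension of the $L_l$. By Auslander's lemma, such extensions preserve bounds on projective dimension.

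We define a complex $G_l$ for each $l$. For $l=0$, take $a\in\Gamma_0$ and tensor $U_a$ over $D$ with a projective resolution of $\kappa$ of length at most $d$. For $l\geq1$, put $a=a_l$. The module $U_{a+1}/U_a$ has projective dimension at most $1$. It is a right module over the regular ring $D/\s^a(J)$, whose dimension is less than $d$ because the minimal primes of $D$ are periodic. Tensor it over this ring with a projective resolution of $\kappa$ of length less than $d$.

In both cases, $G_l$ has projective dimension at most $d$ as a complex, and its homology consists of $\kappa$-modules. This homology vanishes on $\Gamma_{l'}$ for $l'<l$, and on $\Gamma_l$ it reduces to $H_0=\kappa$. So there is a map $G_l\to L_l$ whose cone has homology in degrees at most $d+1$, built from the $L_{l'}$ with $l'>l$. Hence
$$\pd L_s\leq d,\qquad \pd L_l\leq d+1+\max_{l'>l}\pd L_{l'}\quad(l<s).$$
Thus, for every $P$, all $\kappa$-modules have projective dimension at most $\delta=d+\beta(d+1)$.

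For lonely $J$ we can take $\delta=d$. Indeed, $s\leq1$. If $s=1$ and $a>a_1$, then $(U_a)_P=B_P$ is free over $D_P$. Tensoring $U_a$ with a resolution of $\kappa$ then gives $\pd L\leq d$, and the exact sequence $0\to L_0\to L\to L_1\to0$ gives $\pd L_0\leq d$.

Suppose now that some graded module $M$ has $\pd M>\delta$, and choose one with maximal annihilator $P$. As before, $P$ is prime. The kernel and the cokernel of $M\to M\otimes_D\kappa$ are transfinite extensions of cyclic graded modules with larger annihilators. So they have projective dimension at most $\delta$. Then $\pd M\leq\delta$, a contradiction.

Finally, for any module $M$, the space $M[z,z^{-1}]$ is a graded module on which $c\in C_n$ acts as $cz^n$. Multiplication by $z-1$ is an injective endomorphism with cokernel $M$. So $\gldim C\leq\delta+1$. $\Box$

{\bf Statement 3 fails for aperiodic ideals in general}. Let $A=\Fq[T_1,\ldots,T_4,w_1,\ldots,w_4]$, so that $d=8$, and let $x\in\CK$ be transcendental over $\Fq$. Put
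$$(u_1,\ldots,u_4)=(T_1-x,T_2,T_3,T_4-x),\qquad(f_1,\ldots,f_4)=(w_1w_3,w_1w_4,w_2w_3,w_2w_4).$$
Let $J'$ be generated by the $u_i$ and $J''$ by the $u_i-f_i$, and put $J=J'\s^{-1}(J'')$. The two factors are comaximal because $f_1f_4=f_2f_3$. So $D/J$ is regular of dimension $4$. The ideal $J$ has no zeros over $\bF$, so it is aperiodic and $\gldim C<\infty$.

The prime $P$ generated by all $u_i$ and $w_i$ has breaks $0$ and $1$. The complex $G_1$ and the module $L_2\simeq G_2$ have projective dimension at most $5$, and $\Ext^5_{\rm gr}(L_2,L_1)\simeq\Ext^4_{D/\s(J)}(\kappa,\kappa)\neq0$. Locally at $P$, the component $(U_1/U_0)^2$ is $J''/J'J''$. This is the $\CK[w_1,\ldots,w_4]$-module with generators $e_1,\ldots,e_4$ and relations $f_ie_j=f_je_i$. Its element $f_4e_1-f_3e_2$ is nonzero and is killed by every $w_i$, so $H_4(G_1)\neq0$. For $j\geq1$, $H_j(G_1)$ is a direct sum of copies of $L_2$, and it vanishes for $j>4$. In the spectral sequence
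$$E_2^{ij}=\Ext^i_{\rm gr}(H_j(G_1),L_1)\ \Longrightarrow\ \Ext^{i+j}_{\rm gr}(G_1,L_1),$$
the nonzero term $E_2^{5,4}$ cannot survive, and only a differential to $E^{10,0}$ can remove it. Hence $d+2\leq\gldim C<\infty$.

\begin{corollary}
For all $1\leq m\leq n$, the algebra $C_{n,m}$ has global dimension $n+1$, its ideals commute, and its simple modules are those of Theorem \ref{class}. The following are equivalent.
\begin{enumerate}
\item $x_1,\ldots,x_m$ are algebraically independent over $\Fq$.
\item $C_{n,m}$ is Noetherian.
\item $C_{n,m}$ has left and right Krull dimension $n+1$.
\item Every ideal of $C_{n,m}$ is generated by central elements.
\end{enumerate}
In particular, all four hold for Kochubei's rings.
\end{corollary}

{\it Proof}. The ideal $J$ is lonely, and $D/J=\CK[T_{m+1},\ldots,T_n]$ is regular. If condition 1 holds, $D/J$ is free over the localization $\Fq(T_1,\ldots,T_m)[T_{m+1},\ldots,T_n]$ of $A$, so it is flat. Otherwise it is killed by a nonzero element of $A$ and is not flat. Apply Theorems \ref{class}, \ref{ideals}, \ref{central}, \ref{krull} and \ref{global}. $\Box$

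\end{document}
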